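\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Dyck tilings and the complexity of Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\D{\mathcal{D}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\tiles{\mathrm{tiles}}
\newcommand\area{\mathrm{area}}
\newcommand\HT{\mathrm{ht}}
\newcommand\wt{\mathrm{wt}}
\newcommand\inv{\mathrm{inv}}
\newcommand\per{\mathrm{per}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\sort{\mathrm{sort}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Inj{\mathrm{Inj}}
\newcommand\Aut{\mathrm{Aut}}

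\begin{document}

\begin{abstract}
Dyck tilings describe the Kazhdan--Lusztig polynomials of Grassmannians,
and they can be counted in polynomial time. We prove that no rule for
the whole symmetric group can have this property, unless P${}={}$NP.
We first extend Hermite histories to a positive rule for a larger family
of Kazhdan--Lusztig polynomials. From it we deduce that computing
$P_{x,w}(q)$ from two permutations $x,w$ is \#P-hard, for every fixed
nonzero algebraic number $q$. We then show that it is NP-hard to decide
whether a parabolic Kazhdan--Lusztig polynomial is nonzero, or
equivalently whether a given simple module occurs in a generalized Verma
module of $\mathfrak{gl}_N$.
\end{abstract}

\maketitle

\section{Introduction}

Dyck tilings appeared in the work of Kenyon and Wilson \cite{KW} on
double dimers and in the work of Shigechi and Zinn-Justin \cite{SZJ} on
the Kazhdan--Lusztig polynomials $P_{x,w}(q)$ of \cite{KL79}. They were
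enumerated in \cite{Kim,KMPW}. Josuat-Verg\`es and Kim \cite{JVK} related
them to intervals in the Bruhat and weak orders and generalized them in
two directions.

Our aim is to find out how much of this theory can survive when
Grassmannians are replaced by the full flag variety. We will see that
efficient enumeration cannot.

A \emph{Dyck tile} is a ribbon whose cells follow a Dyck path. Let
$\lambda$ and $\mu$ be Dyck paths, drawn with north and east steps, with
$\mu$ weakly above $\lambda$. We write $\D(\lambda/\mu)$ for the set of
tilings of the region between them by Dyck tiles in which each tile,
once moved by $(1,-1)$, falls inside another tile or below $\lambda$. Let
$\D(*/\mu)$ be the union of these sets over $\lambda$. If $x,w$ index
Schubert cells of a Grassmannian, then
\begin{equation}\label{eq:grass}
P_{x,w}(q)=\sum_{D\in\D(\lambda/\mu)}q^{(\area(D)-\tiles(D))/2}
\end{equation}
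for paths $\lambda,\mu$ read from $x$ and $w$, see \cite{SZJ}. For a
fixed upper path, a bijection with Hermite histories \cite{Kim,KMPW}
gives
\begin{equation}\label{eq:hermite}
\sum_{D\in\D(*/\mu)}q^{\tiles(D)}=\prod_{u}[\HT(u)]_q .
\end{equation}
Here $[h]_q=1+q+\dots+q^{h-1}$, the product is over the north steps $u$
of $\mu$, and $\HT(u)=j-i$ if $u$ ends at $(i,j)$.

Formula~\eqref{eq:grass} is equivalent to the rule of Lascoux and
Sch\"utzenberger \cite{LS}, which counts labelings of a tree and can be
evaluated in polynomial time. Zelevinsky \cite{Zel} explained this rule
by small resolutions. Positive rules are also known for covexillary
permutations \cite{Lascoux} and for 321-hexagon-avoiding permutations
\cite{BW}, and there are combinatorial descriptions of the coefficient
of $q$ \cite{Patimo,BGL}. According to the recent preprint \cite{OAI},
$P_{x,w}$ depends only on the poset $[x,w]$, but this poset may have
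exponential size. In the other direction, Polo \cite{Polo} realized every
polynomial with nonnegative integer coefficients and constant term $1$ as
some $P_{x,w}$. Since his permutations are built from the answer, this
gives no lower bound on complexity. Narayanan \cite{Nar} proved that
Kostka numbers, which are values of Kazhdan--Lusztig polynomials, are
\#P-hard. His partitions are written in binary, so that the
corresponding group elements have exponential length. We know of no
earlier hardness result with permutations as input.

In this paper we first introduce interval Hermite histories, which
generalize the objects behind \eqref{eq:hermite}, and prove that their
generating functions are Kazhdan--Lusztig polynomials
(Theorem~\ref{thm:rule}). We use them to show that \emph{for every fixed
algebraic number $q\ne0$, computing $P_{x,w}(q)$ from $x,w\in\Sym_N$ is
\#P-hard} (Theorem~\ref{thm:main}). The exception is necessary, because
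$P_{x,w}(0)$ only records whether $x\le w$. The case $q=1$ says that the
composition multiplicities of Verma modules are \#P-hard.

We then turn to Deodhar's parabolic polynomials $P^J_{x,y}$ \cite{Deo},
which give the multiplicities in generalized Verma modules. For
$J=\emptyset$ they are nonzero exactly when $x\le y$. For a maximal
parabolic subgroup they are nonzero exactly when a certain skew shape
has a nested tiling by Dyck tiles \cite{Brenti}. Both conditions are easy
to test. We show that in general \emph{deciding whether $P^J_{x,y}\ne0$
is NP-hard} (Theorem~\ref{thm:NP}).

Permutations are always given in one-line notation. We use
polynomial-time Turing reductions for \#P-hardness and many-one
reductions for NP-hardness. Our results do not exclude a positive rule
for all $P_{x,w}$. They show that the objects in such a rule would be
hard to count, and that in the parabolic case their existence would be
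hard to decide.

\section{Interval Hermite histories as Kazhdan--Lusztig polynomials}

Let $[r]=\{1,\dots,r\}$. Throughout this section
$\mathcal I=([a_1,b_1],\dots,[a_n,b_n])$ is a list of $n\ge1$ nonempty
intervals in $[r]$ such that $a_1\le\dots\le a_n$.

\begin{defn}
An \emph{interval Hermite history} of shape $\mathcal I$ is a map
$f:[n]\to[r]$ with $a_i\le f(i)\le b_i$ for all $i$. Its \emph{type}
$s=(s_1,\dots,s_{r-1})$ and its \emph{weight} are defined by
\[
s_c=\#\{i: f(i)\le c<b_i\},\qquad
\wt(f)=\#\{(j,i): j<i,\ f(i)<f(j)\le b_i\}.
\]
We denote by $H_s(\mathcal I;q)$ the sum of $q^{\wt(f)}$ over the
histories of shape $\mathcal I$ and type $s$.
\end{defn}

For example, let $a_i-1$ be the abscissa of the $i$th north step of a
Dyck path $\mu$, let $b_i=r=n$, and take the type for which $f$ is a
bijection. The numbers $\#\{j<i:f(j)>f(i)\}$ then range independently
over $\{0,\dots,i-a_i\}$. They form a Hermite history on $\mu$, and
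$H_s(\mathcal I;q)$ is the polynomial \eqref{eq:hermite}.

Fix a vector $s$ of nonnegative integers, set $s_r=0$, and put
\[
\alpha_c=\#\{i:a_i\le c\},\qquad \beta_c=\#\{i:b_i\le c\},\qquad
u_c=s_c+\beta_c,\qquad u_0=0.
\]
A history has type $s$ if and only if $\#\{i:f(i)\le c\}=u_c$ for all
$c$. We call $s$ \emph{admissible} if $u_{c-1}\le u_c\le\alpha_c$ for all
$c\in[r]$. Otherwise $H_s(\mathcal I;q)=0$.

Let $V$ be a vector space with basis $v_1,\dots,v_n$, and let
$A_c=\langle v_i:a_i\le c\rangle$ and $B_c=\langle v_i:b_i\le c\rangle$.
We denote by $F_s(\mathcal I)$ the variety of chains
$U_1\subseteq\dots\subseteq U_r=V$ with $B_c\subseteq U_c\subseteq A_c$
and $\dim U_c=u_c$. It is a quiver Grassmannian of type $A$, and such
varieties are known to have cell decompositions, see \cite{CFFFR}. We
need the following explicit one.

\begin{lem}\label{lem:cells}
Over any field, $F_s(\mathcal I)$ is paved by affine spaces, one of
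dimension $\wt(f)$ for each history $f$ of shape $\mathcal I$ and type
$s$.
\end{lem}

\begin{proof}
Let $V_i=\langle v_1,\dots,v_i\rangle$. Given a chain $U$, let $f(i)$ be
the least $c$ such that $U_c\cap V_i\not\subseteq V_{i-1}$. The chains
with a given $f$ form a Schubert cell, and they satisfy
$\dim U_c=\#\{i:f(i)\le c\}$. We show by induction on $n$ that the
conditions $B_c\subseteq U_c\subseteq A_c$ cut out an affine space of
dimension $\wt(f)$ in this cell if $f$ is a history, and the empty set
otherwise.

Let $U'_c=U_c\cap V_{n-1}$. We have $U_c=U'_c$ for $c<f(n)$ and
$U_c=U'_c+\langle v_n+v'\rangle$ for $c\ge f(n)$, where $v'\in V_{n-1}$
is determined modulo $U'_{f(n)}$. The conditions on $U$ imply that $U'$
satisfies the conditions for the first $n-1$ intervals, so assume the
latter. Since $A_c=V$ for $c\ge a_n$, the inclusions $U_c\subseteq A_c$
hold exactly when $f(n)\ge a_n$. The inclusions $B_c\subseteq U_c$ hold
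exactly when $v_n\in U_{b_n}$, that is, when $f(n)\le b_n$ and
$v'\in U'_{b_n}$. Thus $U\mapsto U'$ is a vector bundle with fiber
$U'_{b_n}/U'_{f(n)}$, whose dimension is
$\#\{j<n:f(n)<f(j)\le b_n\}$.
\end{proof}

Now let $s$ be admissible. We define two permutations $x,w\in\Sym_N$,
where
\[
e_c=u_c-u_{c-1},\qquad d_c=\alpha_c+(c-1)n^2,\qquad N=d_r.
\]
The word $x$ begins with the $n$ numbers $p_i=i+(a_i-1)n^2$, listed so
that $b_i$ is weakly increasing, and continues with the remaining numbers
in increasing order. Let $\Pi_c$ be the union of the intervals
$[d_k-e_k+1,d_k]$ for $k\le c$, so that $|\Pi_c|=u_c$. For $j\le n$, let
$c(j)$ be the least $c$ with $j\le\beta_c$, and let $w(j)$ be the largest
element of $\Pi_{c(j)}\setminus\{w(1),\dots,w(j-1)\}$. The word $w$
continues with the remaining numbers in decreasing order.

\begin{thm}\label{thm:rule}
With this notation, we have $P_{x,w}(q)=H_s(\mathcal I;q)$.
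\end{thm}

\begin{proof}
We use a variant of the resolutions in \cite{Zel,Polo}. The gaps of
length $n^2$ will make it small without changing the fiber at $x$.

Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\CC^N$
and $\hat A_c=\langle\varepsilon_1,\dots,\varepsilon_{d_c}\rangle$. Let
$Y$ be the variety of pairs $(U,G)$, where $G$ is a complete flag in
$\CC^N$ and $U_1\subseteq\dots\subseteq U_r$ satisfy
\[
\dim U_c=u_c,\qquad G_{\beta_c}\subseteq U_c\subseteq\hat A_c .
\]
Note that $U_r=G_n$. A point of $Y$ is built by choosing
$U_c/U_{c-1}\subseteq\hat A_c/U_{c-1}$ for $c=1,\dots,r$, then the lines
$G_j/G_{j-1}\subseteq U_{c(j)}/G_{j-1}$ for $j=1,\dots,n$, and then the
rest of $G$. So $Y$ is an iterated Grassmann bundle. In particular it is
smooth, projective and irreducible.

Let $\pi(U,G)=G$. The image of $\pi$ is closed, irreducible and stable
under upper triangular matrices, so it is a Schubert variety. Call $k$ a
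\emph{pivot} of a subspace if it contains a vector whose last nonzero
coordinate is the $k$th. If all the choices above are generic, then $U_c$
has pivot set $\Pi_c$ and the new pivot of $G_j$ is $w(j)$. Hence the
image is the Schubert variety $X_w$.

Let $Z\subset Y$ be the locus where $U_{c+1}\cap\hat A_c\ne U_c$ for some
$c<r$. This condition asks the subspace $U_{c+1}/U_c$, of dimension at
most $n$, to meet a fixed subspace of $\hat A_{c+1}/U_c$ of codimension
at least $n^2$. Therefore $Z$ has codimension at least $n^2-n+1$. If
$(U,G)\notin Z$, then $U_c=G_n\cap\hat A_c$ for all $c$, and $(U,G)$ is
the only point in its fiber. Thus $\pi$ is birational. Suppose that the
locus in $X_w$ with fibers of dimension $d\ge1$ is nonempty and has
codimension $\kappa$. Its preimage lies in $Z$, so $\kappa-d\ge n^2-n+1$.
Each fiber consists of partial flags in $G_n$, so $d\le\binom n2$. It
follows that $\kappa>2d$, which means that $\pi$ is a small resolution.

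By \cite{KL80}, $P_{x,w}$ is the Poincar\'e polynomial of the local
intersection cohomology of $X_w$ at the flag
$G_j=\langle\varepsilon_{x(1)},\dots,\varepsilon_{x(j)}\rangle$, with $q$
in degree $2$. For a small resolution this is the cohomology of the fiber
\cite{GM}. Put $v_i=\varepsilon_{p_i}$. At this flag we have $G_n=V$,
$G_n\cap\hat A_c=A_c$ and $G_{\beta_c}=B_c$. So the fiber is
$F_s(\mathcal I)$, and Lemma~\ref{lem:cells} applies.
\end{proof}

For example, $\mathcal I=([1,2],[1,2])$ and $s=(1)$ give $x=123456$,
$w=625431$ and $P_{x,w}=1+q$. In general $N=n+(r-1)n^2$, and $x,w$ are
computed from $\mathcal I$ and $s$ in polynomial time.

\section{Roots of unity and permanents}

The idea of this section is to fix the type and to vary the number of
copies of each interval. The dependence on these numbers is polynomial,
so by interpolation we may also let them be negative.

Let $\nu=(\nu_{ab})_{1\le a<b\le r}$ be an array of nonnegative integers.
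We write $H_s(\nu;q)$ for $H_s(\mathcal I;q)$, where $\mathcal I$
consists of $\nu_{ab}$ copies of each $[a,b]$, in lexicographic order.
All the integers $\nu_{ab}$ and $s_c$ that we use will be polynomially
bounded. By Theorem~\ref{thm:rule}, an algorithm for $P_{x,w}(q)$ then
computes $H_s(\nu;q)$. We denote by $\mathbf 1$ the array with all
entries equal to $1$, and we put $|s|=\sum_c s_c$.

\begin{prop}\label{prop:one}
Computing $H_s(\nu;1)$, with $s$ and $\nu$ in unary, is \#P-hard.
\end{prop}

\begin{proof}
Let $y_{ab}=y_ay_{a+1}\cdots y_{b-1}$ and $F_{ab}=\sum_{c=a}^b y_{cb}$,
so that $y_{bb}=F_{bb}=1$. The definition of the type gives
\[
H_s(\nu;1)=[y_1^{s_1}\cdots y_{r-1}^{s_{r-1}}]\prod_{a<b}F_{ab}^{\nu_{ab}}.
\]
Each $F_{ab}$ has constant term $1$. By the binomial series, the right
side is a polynomial $\Phi(\nu)$ of degree at most $|s|$, and it equals
this power series coefficient for all integer arrays $\nu$.

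Let $W$ be an $m\times m$ matrix of zeros and ones. Computing its
permanent $\per(W)$ is \#P-hard \cite{Valiant}. We take
\begin{equation}\label{eq:type}
r=2m,\qquad s=(1,2,\dots,m-1,m,m-1,\dots,2,1).
\end{equation}
Call $(a,b)$ an \emph{edge} if $a\le m<b$ and $W_{a,b-m}=1$. Let $\nu^W$
be the sum over all edges of $\delta_{ab}-\delta_{a+1,b}$, where
$\delta_{ab}$ is a unit array and $\delta_{bb}=0$. Since
$F_{ab}=F_{a+1,b}+y_{ab}$, we get
\[
\Phi(t\nu^W)=[y^s]\prod_{\text{edges}}
\Bigl(1+\frac{y_{ab}}{F_{a+1,b}}\Bigr)^t .
\]
Every $y_{ab}$ in this product is divisible by $y_m$, and $s_m=m$. So
$\Phi(t\nu^W)$ has degree at most $m$ in $t$, and
\[
[t^m]\,\Phi(t\nu^W)=\frac1{m!}\,[y^s]
\Bigl(\sum_{\text{edges}}\frac{y_{ab}}{F_{a+1,b}}\Bigr)^m .
\]

We claim that this is $\per(W)$. A term in the expansion is given by $m$
edges, each contributing $y_{ab}$, and by some extra factors $-y_{cb}$
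with $c<b$, where $b$ is the right end of one of these edges. Suppose
that its monomial is $y^s$. For each $b>m$ we have $s_{b-1}>s_b$, so some
factor has right end $b$. Hence the right ends of the $m$ edges are
$m+1,\dots,2m$. These edges already account for the exponents of
$y_m,\dots,y_{2m-1}$, so there is no extra factor. The remaining
exponents show that the left ends are $1,\dots,m$. The terms are
therefore the ordered perfect matchings, which proves the claim.

For $0\le t\le m$ and $m\le\tau\le m+m^2$, the array
$t\nu^W+\tau\mathbf 1$ is nonnegative. Interpolating in $\tau$, we
recover $\Phi(t\nu^W)$ from the numbers $H_s(t\nu^W+\tau\mathbf 1;1)$.
Interpolating in $t$, we recover $\per(W)$.
\end{proof}

\begin{remark}
Consider the bipartite graph that joins each $i\in[n]$ to $e_c$ copies of
every $c\in[a_i,b_i]$. It has $H_s(\mathcal I;1)\prod_c e_c!$ perfect
matchings. So the proposition also shows that counting perfect matchings
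in convex bipartite graphs is \#P-complete. See \cite{DJM} for the
history of this counting problem.
\end{remark}

To treat other values of $q$, we group the histories according to the
number $k_{\gamma c}$ of copies of the interval $\gamma=[a,b]$ that are
sent to $c$. Write $b(\gamma)=b$. The pairs of copies of one interval
contribute the inversions of a word to the weight, and the other pairs
contribute a number depending only on $k$. This gives
\begin{equation}\label{eq:grouped}
H_s(\nu;q)=\sum_k q^{\theta(k)}\prod_\gamma
\frac{[\nu_\gamma]_q!}{\prod_{c\in\gamma}[k_{\gamma c}]_q!},
\qquad
\theta(k)=\sum_{\gamma'<\gamma}\ \sum_{c<c'\le b(\gamma)}
k_{\gamma c}k_{\gamma'c'},
\end{equation}
where $[h]_q!=[1]_q\cdots[h]_q$. The sum is over the nonnegative integer
arrays $k$ such that $\sum_{c\in\gamma}k_{\gamma c}=\nu_\gamma$ and
$\sum_\gamma\sum_{c'\le c<b(\gamma)}k_{\gamma c'}=s_c$.

\begin{prop}\label{prop:root}
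If $\zeta$ is a primitive $d$th root of unity, then
$H_{ds}(d\nu;\zeta)=H_s(\nu;1)$. Consequently, computing
$P_{x,w}(\zeta)$ is \#P-hard.
\end{prop}

\begin{proof}
Apply \eqref{eq:grouped} to $ds$ and $d\nu$. By the $q$-Lucas theorem, a
term vanishes at $\zeta$ unless all $k_{\gamma c}$ are divisible by $d$.
In that case $\zeta^{\theta(k)}=1$, and each $q$-multinomial coefficient
becomes the multinomial coefficient with parts $k_{\gamma c}/d$. The
second statement follows from Proposition~\ref{prop:one} and
Theorem~\ref{thm:rule}.
\end{proof}

\section{\texorpdfstring{Other evaluations and $q$-permanents}{Other evaluations and q-permanents}}

In this section the permanent is replaced by the \emph{$q$-permanent}
\[
\per_q(W)=\sum_{\sigma\in\Sym_m}q^{\inv(\sigma)}\prod_{a=1}^m W_{a,\sigma(a)},
\]
where $\inv(\sigma)$ is the number of inversions. We keep the type
\eqref{eq:type}, so that $|s|=m^2$. It is convenient to use the
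coordinates
\[
h_{ab}(\nu)=\sum_{a'\le a<b'\le b}\nu_{a'b'}\qquad(1\le a<b\le r).
\]
With the convention $h_{0b}=h_{aa}=0$, the inverse change of coordinates
is
\begin{equation}\label{eq:inverse}
\nu_{ab}=h_{ab}-h_{a,b-1}-h_{a-1,b}+h_{a-1,b-1}.
\end{equation}
Let $R$ be the ring of rational functions in $\mathbb Q(q)$ whose finite
poles are $0$ or roots of unity.

\begin{lem}\label{lem:poly}
There is a polynomial $\Psi\in R[X_{ab}:1\le a<b\le r]$ such that
$H_s(\nu;q)$ is its value at $X_{ab}=q^{h_{ab}(\nu)}$, for all $\nu\ge0$.
If $X_{ab}$ is given degree $b-a$, then $\Psi$ has degree at most $m^2$.
If we set $X_{ab}=W_{a,b-m}$ for $a\le m<b$ and $X_{ab}=0$ otherwise, then
the part of $\Psi$ of degree $m^2$ becomes
\[
(q-1)^{-m}q^{-\binom m2}\,\per_q(W).
\]
\end{lem}

\begin{proof}
In \eqref{eq:grouped}, the entries $k_{\gamma c}$ with $c<b(\gamma)$ are
bounded in terms of $s$. Let $K_\gamma$ be their sum, so that the last
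entry is $\nu_\gamma-K_\gamma$. The factor indexed by $\gamma$ is a
multiple of $\prod_{0\le j<K_\gamma}(1-q^{\nu_\gamma-j})$ by an element
of $R$, and this product vanishes if $0\le\nu_\gamma<K_\gamma$. So we may
sum over a finite set that does not depend on $\nu$. In each term
$\theta(k)$ is an affine function of $\nu$. By \eqref{eq:inverse}, there
is a Laurent polynomial $\Psi$ over $R$ with the first property.

It suffices to prove the other properties when $q$ is a prime power.
Consider representations of the quiver $1\to2\to\dots\to r-1$ over the
field with $q$ elements. The indecomposable ones are the modules $E_{ab}$
with $a<b$, which have dimension $1$ at the vertices $a,\dots,b-1$ and
dimension $0$ elsewhere. The space $\Hom(E_{ab},E_{a'b'})$ has dimension
$1$ if $a'\le a<b'\le b$, and is zero otherwise. The spaces $A_c/B_c$
form the representation $M=\bigoplus E_{ab}^{\nu_{ab}}$, and the points
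of $F_s(\mathcal I)$ are its subrepresentations $(U_c/B_c)$ of dimension
vector $s$. By Lemma~\ref{lem:cells},
\[
H_s(\nu;q)=\sum_{Q}\frac{|\Inj(Q,M)|}{|\Aut(Q)|},
\]
where $Q$ runs over the isomorphism classes of dimension vector $s$ and
$\Inj$ denotes the set of injective morphisms.

Sorting morphisms by their kernels gives
$|\Hom(Q,M)|=\sum_{Q'\subseteq Q}|\Inj(Q/Q',M)|$. By induction,
$|\Inj(Q,M)|-|\Hom(Q,M)|$ is a linear combination of numbers
$|\Hom(Q'',M)|$ with $\dim Q''<\dim Q$, and the coefficients do not
depend on $M$. For any $Q=\bigoplus E_{ab}^{\kappa_{ab}}$, the number
$|\Hom(Q,M)|$ is the value of the monomial
$X^Q=\prod X_{ab}^{\kappa_{ab}}$, which has degree $\dim Q$. The points
$(q^{h_{ab}(\nu)})$ with $\nu\ge0$ are Zariski dense. Hence $\Psi$ is a
polynomial of degree at most $m^2$, and its part of degree $m^2$ is
$\sum_Q X^Q/|\Aut(Q)|$.

After the substitution in the statement, only those $Q$ remain whose
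summands all satisfy $a\le m<b$. By \eqref{eq:type} they are the modules
$\bigoplus_{a=1}^m E_{a,m+\sigma(a)}$ with $\sigma\in\Sym_m$. The
morphisms between distinct summands span a space of dimension
$\binom m2-\inv(\sigma)$, so
$|\Aut(Q)|=(q-1)^mq^{\binom m2-\inv(\sigma)}$.
\end{proof}

\begin{lem}\label{lem:ising}
Let $q\ne0$ and $q^4\ne1$. Given a bipartite graph $G$ with edge set
$\mathcal E$, we can construct in polynomial time an integer $L_0$ and a
matrix $W$ such that
\[
\per_q(W)=q^{L_0}(1-q^{-4})^{|\mathcal E|}\cdot
\#\{\text{independent sets of }G\}.
\]
The nonzero entries of $W$ have the form $\pm q^i(1+q^{-2})^j$, with
$j\ge0$ and with $|i|,j$ polynomially bounded.
\end{lem}

\begin{proof}
Let $V_1,V_2$ be the two sides of $G$. An \emph{object} is a vertex or an
edge. We write a word in which each object occurs twice, as follows. For
each $v\in V_1$ in turn, write $v$, the edges at $v$, and $v$ again. Then
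write the vertices of $V_2$, then all the edges in the reverse of their
previous order, and finally the vertices of $V_2$ in reverse order. The
only pairs of objects that interlace are a vertex $v\in V_1$ and an edge
$e\ni v$, in the pattern $veve$, and an edge $e$ and any vertex
$v\in V_2$, in the pattern $evev$. The positions of this word index the
rows of $W$. The columns are indexed by the word built in the same way
with $V_1$ and $V_2$ exchanged.

Each object $o$ now has two rows $i<i'$ and two columns $j<j'$. Put
$W_{ij}=W_{i'j'}=W_{i'j}=1$ and $W_{ij'}=\lambda_o$, and let all other
entries be $0$. A permutation contributing to $\per_q(W)$ uses either the
diagonal ($\epsilon_o=0$) or the antidiagonal ($\epsilon_o=1$) of each of
these blocks.

Two of its entries $(i,j)$ and $(k,l)$ contribute
$(1-\sgn(i-k)\sgn(j-l))/2$ inversions. So $\inv$ is a multilinear
quadratic polynomial in the $\epsilon_o$. If $o'$ has rows $k<k'$, the
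coefficient of $\epsilon_o\epsilon_{o'}$ is $-\rho\rho'/2$, where
\[
\rho=\sgn(i-k)-\sgn(i-k')-\sgn(i'-k)+\sgn(i'-k')
\]
and $\rho'$ is the same expression for the columns. We have $\rho=-2$ if
$i<k<i'<k'$, $\rho=2$ if $k<i<k'<i'$, and $\rho=0$ otherwise. Only an
edge and one of its endpoints interlace in both words, and they do so in
opposite patterns. Therefore
\[
\inv=L_0+\sum_oL_o\epsilon_o+2\sum_{e\in\mathcal E}\sum_{v\in e}\epsilon_v\epsilon_e
\]
with integers $L_0,L_o$ that are easy to compute.

Take $\lambda_e=-q^{-4-L_e}$ for an edge and
$\lambda_v=q^{-L_v}(1+q^{-2})^{\deg v}$ for a vertex. We sum over the
variables $\epsilon_e$ first. An edge $\{u,v\}$ with
$\epsilon_u+\epsilon_v=k$ then contributes the factor
$(1+q^{-2})^k(1-q^{2k-4})$. This is $1-q^{-4}$ for $k=0,1$ and $0$ for
$k=2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $q\ne0$ be a fixed algebraic number. Computing
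$P_{x,w}(q)\in\mathbb Q(q)$ from permutations $x,w\in\Sym_N$ is
\#P-hard.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:root} we may assume that $q$ is not a root of
unity. Counting independent sets in bipartite graphs is \#P-hard
\cite{PB}. So it is enough to compute $\per_q(W)$, for $W$ as in
Lemma~\ref{lem:ising}, from values $H_s(\nu;q)$.

Set $X_{ab}=t^{b-a}W_{a,b-m}$ for $a\le m<b$ and $X_{ab}=0$ otherwise. By
Lemma~\ref{lem:poly}, the coefficient of $t^{m^2}$ in $\Psi(X)$
determines $\per_q(W)$. With the convention $0^0=1$, we can write
\[
X_{ab}=\xi_0^{h_{ab}(\mathbf 1)}\prod_{k=1}^6\xi_k^{g_k(a,b)},
\qquad
(\xi_0,\dots,\xi_6)=(1,\,t,\,0,\,-1,\,q,\,q^{-1},\,1+q^{-2}),
\]
where all exponents lie between $0$ and a polynomial bound $B$. Now
regard $\xi_0,\dots,\xi_6$ as variables. Then $\Psi(X)$ is a polynomial
in seven variables, of degree at most $D=m^2B$ in each.

At $\xi_k=q^{t_k}$ we have $X_{ab}=q^{h_{ab}(\nu)}$ for
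$\nu=t_0\mathbf 1+\sum_{k=1}^6t_kh^{-1}(g_k)$. Let $t_1,\dots,t_6$ range
over the integers in $[0,D]$ and $t_0$ over the integers in
$[12BD,12BD+D]$. By \eqref{eq:inverse} we then have $\nu\ge0$, so the
value of our polynomial is $H_s(\nu;q)$. The powers of $q$ are distinct,
so these $(D+1)^7$ values determine the polynomial by interpolation. All
the arithmetic takes place in a fixed number field, on numbers of
polynomial size.
\end{proof}

\section{Parabolic polynomials and nonintersecting paths}

Let $W_J\subseteq\Sym_N$ be a Young subgroup, and let $x,y$ have minimal
length in the cosets $W_Jx$ and $W_Jy$. The \emph{parabolic
Kazhdan--Lusztig polynomial} \cite{Deo} that we consider is
\[
P^J_{x,y}(q)=\sum_{u\in W_J}(-1)^{\inv(u)}P_{ux,y}(q).
\]
Its coefficients are nonnegative \cite{KT}. In this section we express a
general path counting problem through the values $P^J_{x,y}(1)$. The
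method is borrowed from monoidal categorification, where it shows that
Laurent coefficients are multiplicities, see \cite[Section~2]{HL}.

Let $T=(I_1,\dots,I_\ell)$ be a list of $K$-element subsets of $[2K]$. We
view $T$ as a $K\times\ell$ tableau whose columns are the $I_c$ in
increasing order. It is \emph{standard} if its rows are weakly
increasing. Sorting each row gives a standard tableau $\sort(T)$. Let
$\lambda_T$ be the weight of $\mathfrak{gl}_{K\ell}$ such that
$\lambda_T+\rho$ is the concatenation of $I_1,\dots,I_\ell$, each in
decreasing order, where $\rho=(0,-1,-2,\dots)$. We denote by $M(T)$ the
generalized Verma module of highest weight $\lambda_T$ for the parabolic
subalgebra with $\ell$ blocks of size $K$, and by $L(T)$ its simple
quotient.

Suppose that $S$ and $T$ have the same multiset of entries, and let
$\eta$ be the weakly decreasing list of these entries. Let $x$ and $y$ be
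the longest permutations taking $\eta$ to $\lambda_T+\rho$ and
$\lambda_S+\rho$, and let $W_J=\Sym_K^\ell$. The Kazhdan--Lusztig
character formula and the translation principle give
\begin{equation}\label{eq:mult}
[M(T):L(S)]=P^J_{x,y}(1),
\end{equation}
see \cite[Chapters~7--9]{Hum}. If the multisets differ, the multiplicity
is $0$.

Let $\Delta_I$ be the maximal minor on the columns $I$ of a generic
$K\times2K$ matrix $(x_{ij})$, and let
$\Delta_T=\Delta_{I_1}\cdots\Delta_{I_\ell}$. We use two known results.
\begin{enumerate}
\item[(A)] \cite{Brundan,BK} The span of the $\Delta_T$ has a basis
$(D_S)$ indexed by standard tableaux, called the dual canonical basis,
such that for every list $T$
\[
\Delta_T=\sum_{S\text{ standard}}[M(T):L(S)]\,D_S .
\]
\item[(B)] \cite{LNT} If the columns of $T$ are pairwise weakly
separated, then $\Delta_T$ belongs to this basis. Here $I$ and $I'$ are
\emph{weakly separated} if no four integers $a<b<c<d$ lie alternately in
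$I\setminus I'$ and $I'\setminus I$.
\end{enumerate}

\begin{lem}\label{lem:label}
In {\rm(B)} we have $\Delta_T=D_{\sort(T)}$.
\end{lem}

\begin{proof}
Use the lexicographic order with
$x_{11}>x_{21}>\dots>x_{K1}>x_{12}>\cdots$. In the leading monomial of
$\Delta_T$, the exponent of $x_{ij}$ is the number of entries $j$ in row
$i$. So it suffices to show that $D_S$ and $\Delta_S$ have the same
leading monomial for each standard $S$.

Let $S'\ne S$ be standard with $[M(S):L(S')]\ne0$. By strong linkage, the
first $c$ columns of $S'$ contain at least as many entries $\le j$ as
those of $S$, for all $c$ and $j$. Hence the shape formed by the entries
$\le j$ of $S$ dominates the corresponding shape of $S'$. Taking the
least $j$ for which the shapes differ, we see that $\Delta_{S'}$ has a
smaller leading monomial than $\Delta_S$. The claim follows from (A) by
induction.
\end{proof}

Consider the directed grid on $[K]^2$, in matrix coordinates, with east
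steps $(i,j)\to(i,j+1)$ and north steps $(i,j)\to(i-1,j)$. For
$R,C\subseteq[K]$ with $|R|=|C|$, an \emph{$(R,C)$-family} is a set of
vertex-disjoint paths from the sources $(i,1)$, $i\in R$, to the sinks
$(1,j)$, $j\in C$. Given pairs $(R_1,C_1),\dots,(R_\ell,C_\ell)$ and a
map $\omega:[K]^2\to\ZZ$, let $\mathcal N(\omega)$ be the number of ways
to choose an $(R_c,C_c)$-family for each $c$ so that every vertex $v$ is
used by exactly $\omega(v)$ of the families.

\begin{prop}\label{prop:paths}
From these data we can compute in polynomial time tableaux $S,T$ such
that $\mathcal N(\omega)=[M(T):L(S)]$.
\end{prop}

\begin{proof}
We may assume that $0\le\omega\le\ell$, since otherwise
$\mathcal N(\omega)=0$. Give the vertex $(i,j)$ the weight $t_{ij}$, and
let $X_{ij}$ be the total weight of the paths from $(i,1)$ to $(1,j)$. By
the Lindstr\"om--Gessel--Viennot lemma, the minor $\det X_{R,C}$ is the
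generating function of $(R,C)$-families. Hence
\begin{equation}\label{eq:lgv}
\prod_{c=1}^\ell\det X_{R_c,C_c}=\sum_\omega\mathcal N(\omega)\,t^\omega .
\end{equation}
We identify $K\times K$ matrices with the chart $\Delta_{[K]}=1$ of the
Grassmannian in the usual way, so that $\det X_{R,C}=\Delta_{I(R,C)}$
with
\[
I(R,C)=\{K+1-i:i\in[K]\setminus R\}\cup\{K+j:j\in C\}.
\]

For $i,j\in[K]$, let $d=\min(i,j)$, $R=[i-d+1,i]$ and $C=[j-d+1,j]$.
Starting from the top path, one sees that each path of an $(R,C)$-family
must go straight east and then straight north. So there is only one such
family. It covers $[i]\times[j]$, and we call it the \emph{full family}
of this rectangle. Writing $Z_{ij}=I(R,C)$, we get
\[
z_{ij}:=\Delta_{Z_{ij}}=\prod_{i'\le i,\ j'\le j}t_{i'j'}.
\]
The $z_{ij}$ are algebraically independent, so the matrices $X$ are dense
in the chart. Moreover $t^\omega=\prod z_{ij}^{g_{ij}}$, where
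$g_{ij}=\omega(i,j)-\omega(i+1,j)-\omega(i,j+1)+\omega(i+1,j+1)$ and
$\omega$ is extended by zero. We have $g_{ij}\ge-2\ell$ and
$\sum g_{ij}=\omega(1,1)$.

Each of the sets $Z_{ij}$ and $[K]$ is a disjoint union of an initial
interval and another interval. Let $I=[a]\sqcup E$ and
$I'=[a']\sqcup E'$ be two such sets, with $a\le a'$. Then $I\setminus I'$
lies in the interval $E$ and $I'\setminus I$ avoids it. So all these sets
are weakly separated.

Let $T$ consist of the sets $I(R_c,C_c)$ and of $2\ell$ copies of each
$Z_{ij}$. Let $T_\omega$ consist of $g_{ij}+2\ell$ copies of each
$Z_{ij}$ and of $\ell-\omega(1,1)$ copies of $[K]$. These lists have the
same length. Multiplying \eqref{eq:lgv} by $\prod z_{ij}^{2\ell}$, and
using density and homogeneity, we obtain
\[
\Delta_T=\sum_\omega\mathcal N(\omega)\,\Delta_{T_\omega}.
\]
By (B) and Lemma~\ref{lem:label}, the $\Delta_{T_\omega}$ are the
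distinct basis elements $D_{\sort(T_\omega)}$. By (A) we can take
$S=\sort(T_\omega)$.
\end{proof}

\section{Bar coverings and the vanishing problem}

In this section we choose the sources and sinks so that each family can
move only along a short line of cells. Let
\[
d_1=(-1,0),\qquad d_2=(0,-1),\qquad d_3=(1,1).
\]

\begin{defn}
A \emph{bar} is a sequence of cells $z,z+d_a,\dots,z+(k-1)d_a$ in
$\ZZ^2$, where $k\ge1$ and $a\in[3]$. Suppose that we are given a list of
bars in a square board, and a nonnegative integer $\eta(z)$ for each cell
$z$ of the board. A \emph{bar covering} is a choice of an initial segment
of each bar, possibly empty, such that every cell $z$ lies in exactly
$\eta(z)$ of the chosen segments.
\end{defn}

\begin{lem}\label{lem:bars}
Given a list of bars and $\eta$, we can compute in polynomial time pairs
$(R_c,C_c)$ and a map $\omega$ such that $\mathcal N(\omega)$ is the
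number of bar coverings.
\end{lem}

\begin{proof}
Let the board be $[n-1]^2$. We identify the cell $(i,j)$ with the face of
the grid $[n]^2$ having opposite corners $(i,j)$ and $(i+1,j+1)$. Take
$K=2n$. For $j\in[n]$, join the source $(n+j,1)$ to $(n,j)$ by the path
going east and then north. For $i\in[n]$, join $(i,n)$ to the sink
$(1,n+i)$ in the same way. Outside $[n]^2$ these paths are disjoint. Let
$\Gamma$ be their union with the grid $[n]^2$. We may think of $\Gamma$
as the grid $[n]^2$ with sources on its west and south sides, and sinks
on its north and east sides.

For $p\le p'$ and $d\ge1$, consider the pair $(R,C)$ formed by the
following sources and sinks:
\begin{itemize}
\item those of the full family of the rectangle $[p-1]\times[j]$;
\item the south sources in columns $j,\dots,j+d-1$ and the north sinks in
columns $j+1,\dots,j+d$;
\item the south sources and east sinks of the family filling the
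rectangle $[p'+1,n]\times[j+d,n]$, which is obtained from a full family
by a half-turn of $[n]^2$ and reversal of the paths.
\end{itemize}
By planarity, an $(R,C)$-family in $\Gamma$ joins sources to sinks within
each of the three groups. The first and last groups are forced and fill
their rectangles. The $k$th path of the middle group has a single east
step, say in row $\rho_k$. The paths are disjoint exactly when
\[
p\le\rho_1<\rho_2<\dots<\rho_d\le p'.
\]
We call the family in which all $\rho_k$ are maximal the \emph{base
family}. Decreasing $\rho_k$ by $1$ \emph{flips} a cell: the path now
visits its northwest corner instead of its southeast corner.

If $d=1$, the families are obtained from the base family by flipping the
initial segments of the bar $(p'-1,j),\dots,(p,j)$. If $p'=p+d$, they are
obtained by flipping the initial segments of the bar
$(p,j),\dots,(p+d-1,j+d-1)$. This realizes all bars of directions $d_1$
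and $d_3$. Transposing the grid and reversing the paths, we get the bars
of direction $d_2$.

Take one pair $(R_c,C_c)$ for each bar. Let $\omega_0(v)$ be the number
of base families through $v$, and put
\[
\omega=\omega_0+\sum_{(i,j)}\eta(i,j)\bigl(\delta_{(i,j)}-\delta_{(i+1,j+1)}\bigr).
\]
The vectors $\delta_{(i,j)}-\delta_{(i+1,j+1)}$ are linearly independent.
So the choices counted by $\mathcal N(\omega)$ that stay in $\Gamma$
correspond exactly to the bar coverings.

It remains to check that every choice counted by $\mathcal N(\omega)$
stays in $\Gamma$. The total load on the edges entering a vertex, and the
total load on the edges leaving it, are determined by $\omega$ and by the
sources and sinks. The edges between two consecutive diagonals
$j-i=\text{const}$ form a tree, so these linear equations have at most
one solution. One solution is obtained from the edge loads of the base
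families by formally flipping each cell $z$ exactly $\eta(z)$ times, and
it vanishes outside $\Gamma$.
\end{proof}

\begin{lem}\label{lem:sat}
Deciding whether a bar covering exists is NP-hard.
\end{lem}

\begin{proof}
We may ask that a cell $z$ be covered between $l$ and $l'$ times, rather
than an exact number of times. Indeed, it suffices to add $l'-l$ copies
of the one-cell bar at $z$ and to set $\eta(z)=l'$. In particular we may
leave a cell unconstrained.

Let $u_a=-d_a$, with indices taken modulo $3$. A \emph{star} is a cell
$z$, its \emph{apex}, together with some of the three \emph{rays}
$\{z+tu_a:0\le t\le L\}$, which we call ray $1$, ray $2$ and ray $3$. We
regard each ray as a bar ending at the apex. We require each apex to be
covered at least once. For certain pairs of crossing rays, said to be
\emph{in conflict}, we require their common cell to be covered at most
once. All other cells are unconstrained. Assume that no other ray passes
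through an apex or a conflict cell. A ray covers its apex only if it is
chosen entirely. So a covering exists if and only if we can select one
ray in each star, with no two selected rays in conflict.

Satisfiability is NP-complete for formulas with at most three literals in
each clause and at most three occurrences of each variable \cite{Tovey}.
By K\H{o}nig's edge coloring theorem, we can give each occurrence a color
$a\in[3]$ so that occurrences in the same clause, or of the same
variable, have different colors. We introduce three kinds of stars.
\begin{itemize}
\item Each clause has a star of class $C$, with ray $a$ for each color
$a$ in the clause.
\item Each occurrence of color $a$ has a star of class $V_a$, with a
\emph{false} ray $a+1$ and a \emph{true} ray $a+2$. Its false ray is in
conflict with ray $a$ of its clause.
\item Each pair of occurrences of opposite literals, of colors $a$ and
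$a+1$, has a star of class $D_a$, with rays $a$ and $a+1$. These are in
conflict with the true rays of the occurrences of colors $a$ and $a+1$,
respectively.
\end{itemize}
In a selection without conflicts, every clause selects an occurrence
whose true ray is selected, and two opposite literals never both have
their true rays selected. So the formula is satisfiable. Conversely,
given a satisfying assignment, let each occurrence select the ray given
by the value of its literal, each clause the ray of a true literal, and
each star of class $D_a$ the ray facing the false literal. This selection
has no conflict.

We have to place the stars so that rays in conflict do cross. Identify
$\ZZ^2$ with $\ZZ^3/\ZZ(1,1,1)$, sending $u_a$ to the $a$th unit vector.
For $a\ne b$ and $L$ large enough, ray $a$ from $z$ meets ray $b$ from
$z'$ in a cell if the $a$th coordinate of $z'-z$ is the largest and its
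$b$th coordinate is the smallest. Assign to the classes the points
\[
C=(0,0,0),\qquad V_1=(4,-1,0),\qquad D_1=(2,-2,0),
\]
and let $V_2,V_3$ and $D_2,D_3$ be their successive cyclic shifts to the
right. Then
\[
V_1-C=(4,-1,0),\qquad D_1-V_1=(-2,-1,0),\qquad D_1-V_2=(2,-6,1).
\]
So ray $1$ of $C$ meets ray $2$ of $V_1$, ray $3$ of $V_1$ meets ray $1$
of $D_1$, and ray $1$ of $V_2$ meets ray $2$ of $D_1$. With their cyclic
shifts, these are all the crossings that we need. They persist if each
star of class $P$ has its apex at $2BP+(i,j,0)$ with $0\le i,j<B$, and if
$L=20B$.

Finally, we choose the apexes one at a time. Draw the lines of directions
$u_1,u_2,u_3$ through the apexes already chosen. We require that none of
the three lines through the new apex contain an intersection point of
these lines. This also keeps the new apex off the earlier lines, since
each of them contains an earlier apex. If there are $g$ stars, we have
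excluded $O(g^2)$ lines, hence $O(g^2B)$ of the $B^2$ available
positions. So $B=O(g^2)$ suffices. No other ray then passes through an
apex or a conflict cell, and the board has polynomial size.
\end{proof}

\begin{thm}\label{thm:NP}
The following two problems are NP-hard.
\begin{enumerate}
\item Given a parabolic subalgebra $\mathfrak p$ of $\mathfrak{gl}_N$ and
integral weights $\lambda,\mu$ written in unary, decide whether $L(\mu)$
is a composition factor of the generalized Verma module
$M_{\mathfrak p}(\lambda)$.
\item Given a Young subgroup $W_J\subseteq\Sym_N$ and minimal coset
representatives $x,y$, decide whether $P^J_{x,y}\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:sat} and~\ref{lem:bars}
and Proposition~\ref{prop:paths}. Since $P^J_{x,y}$ has nonnegative
coefficients, it vanishes if and only if its value at $1$ does. So the
second statement follows from \eqref{eq:mult}.
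\end{proof}

In particular, unless P${}={}$NP, the Bernstein--Gelfand--Gelfand
criterion for the composition factors of Verma modules has no efficient
analog for generalized Verma modules, and the multiplicities cannot be
approximated within any factor in polynomial time.

Our reductions use flags with an unbounded number of steps. They also
give no information on the coefficient $\mu(x,w)$ of
$q^{(\inv(w)-\inv(x)-1)/2}$ in $P_{x,w}$.

\begin{problem}
Can the Kazhdan--Lusztig polynomials of two-step flag varieties be
computed in polynomial time?
\end{problem}

\begin{problem}
Is it NP-hard to decide whether $\mu(x,w)\ne0$ for $x,w\in\Sym_N$?
\end{problem}

\end{document}
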